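\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\xx}{\mathbf x}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

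\title[Degree bounds on real varieties]{Quasi-polynomial degree bounds for local minimizers, cells and components of real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq\R[x_1,\ldots,x_n]$ be an ideal generated in degree at most $d$, with real and complex varieties of arbitrary dimension. We prove that every function on a finite set $S\subseteq V_\R(I)$ is the restriction of a polynomial of degree $n^{O(\log n)}d$, provided the points of $S$ lie in distinct basins of a rational function of degree at most $d$. This covers the strict local minimizers of a polynomial on $V_\R(I)$, and any choice of points in distinct cells cut out on $V_\R(I)$ by a hypersurface. We also prove that each minimal prime of the real radical of $I$ is generically generated in degree $n^{O(\log n)}d$. As applications we bound the degree at which moment matrices become flat, and the number of cells that a variety of given degree can meet. The proof combines multiplier ideals with a count of real extrema near the diagonal of the square of a complex variety.
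\end{abstract}

\maketitle

\section{Introduction}

Many methods for solving polynomial equations end in the same way. One finds a space of polynomials that interpolates on the solution set $S$, builds multiplication matrices on it, and computes their eigenvalues. The degree at which this becomes possible is governed by the \emph{interpolation degree} $\iota(S)$, the least $k$ such that every function on $S$ agrees with a polynomial of degree at most $k$.

Over the complex numbers this quantity is well understood. A system of degree $d$ in $n$ variables may have $d^n$ isolated solutions, yet their interpolation degree is at most $nd$. This goes back to Macaulay; see Lazard \cite{Laz83} and, in general, Chardin and Philippon \cite{CP}, who also treat components of positive dimension.

The finite sets met in real algebraic geometry are usually not isolated in any evident complex variety. The moment-matrix and prolongation-projection algorithms of Lasserre, Laurent and Rostalski \cite{LLR1,LLR2} were designed for this situation: they compute a finite real variety $V_\R(I)$ even when $V_\C(I)$ is infinite. When $V_\R(I)$ is infinite too, one asks for local minimizers of an objective, for one point in each connected component, or for equations of the real components \cite{MWZ,BM}. The general degree bounds that we know in the literature for these objects are at least exponential in $n$. They come from the inequality $\iota(S)<|S|$ with the Milnor--Thom bound \cite{Mi}, or from elimination \cite{SYZ}. The bounds of Hua and Qu \cite{HQ} assume a finite complex variety. The closest work is that of Walsh \cite{Wa}. His estimates for real connected components are sharp in the degrees, with constants that depend on $n$ in an unspecified way.

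We show that in all these cases degree $n^{O(\log n)}d$ suffices (Theorem \ref{main}). The dependence on $d$ is optimal, and the factor $n^{O(\log n)}$ cannot be replaced by less than about $n$.

\subsection*{Sketch of the method}
Suppose that $S$ is not interpolated in degree $T$. The obvious approach is to place $S$ on a complex variety and to pass repeatedly to singular or critical loci. There may be $n$ such steps and each multiplies the degree, so the result is exponential.

We follow instead a single number $\rho(T)$, the largest ratio between the size of a subset of $S$ and the number of conditions it imposes in degree $T$. If $\rho(T)>1$, the cutting procedure of Angehrn and Siu \cite{AS} gives a variety, of some dimension $w$, carrying many points of $S$. Lowering $T$ by a fixed power of $n$ then multiplies $\rho$ by $n^{42w}$. On the other hand, the real structure forces $\rho(T)\le n^{42w}$. So each such step squares $\rho$, and only about $\log_2n$ steps are possible.

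For the second inequality we show that every real local extremum on a variety $V$ produces a divisor over the diagonal in a blow-up of $V\times V$. This argument is modelled on the work of Verdier and Teissier on Whitney conditions \cite{Ve,Te}. B\'ezout's theorem would bound the number of these divisors quadratically in $\deg V$, which is too weak. We obtain a linear bound by choosing an embedding in which a neighbourhood of the diagonal has small volume, using the ideas of Kempf--Ness and Zhang \cite{KN,Zh}.

\subsection*{Contents of the paper}
Section \ref{prelim} collects the tools. Section \ref{principles} states the main theorem and derives it from two propositions, which are proved in Sections \ref{secdense} and \ref{seccount}. Section \ref{links} gives the applications, and Section \ref{examples} two examples.

\section{Preliminaries}\label{prelim}

\subsection{Polynomial ideals and varieties}
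Let $\C[\xx]_k$ be the space of polynomials of degree at most $k$ in $\xx=(x_1,\ldots,x_n)$. We write $Z(U)$ for the complex zero set of a set $U$ of polynomials, and $I(X)$ for the vanishing ideal of $X\subseteq\C^n$. Thus $V_\C(I)=Z(I)$ and $V_\R(I)=Z(I)\cap\R^n$. Varieties are reduced and may be reducible. Let $H_X(k)$ be the dimension of the restriction of $\C[\xx]_k$ to $X$. For $X$ irreducible of dimension $m$, Chardin \cite{Ch} proved
\begin{equation}\label{chardin}
H_X(k)\le \deg X\binom{k+m}{m}\le \deg X\,(k+1)^m .
\end{equation}
We say that an irreducible variety $X$ of codimension $c$ is \emph{generically defined in degree $k$} if $I(X)\cap\C[\xx]_k$ contains $c$ polynomials whose differentials are independent at a general point of $X$.

\begin{lemma}\label{slice}
Let $X$ be irreducible of dimension $m$. Suppose that an affine subspace of codimension $m$ meets $X$ transversally in a set of $\deg X$ points with interpolation degree at most $\kappa$. Then $X$ is generically defined in degree $n^2(2\kappa+1)$.
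\end{lemma}

\begin{proof}
We may assume $m\ge1$ and $c:=n-m\ge1$. Put $\delta=\deg X$, $\kappa'=2\kappa+1$, $k=(c+1)m\kappa'$ and $b(j)=\binom{j+m}m$. Choose coordinates $(y,y')\in\C^m\times\C^c$ in which the subspace is $y=0$. Let $Q$ be the quotient of $\C[\xx]_k$ by the polynomials that vanish on $X$ together with their gradient.

Products of a linear polynomial and the square of a Lagrange polynomial realize all first-order jets in $y'$ at the $\delta$ points. So $(c+1)\delta$ monomials in $y'$ of degree at most $\kappa'$ have independent jets there, and hence also on all nearby parallel slices. Their products with the monomials in $y$ of degree at most $k-\kappa'$ are independent in $Q$. Thus $\dim Q\ge(c+1)\delta\, b(k-\kappa')$.

Suppose the differentials of $I(X)\cap\C[\xx]_k$ have generic rank less than $c$. Then there are $c-1$ partial derivatives whose vanishing on $X$, for a polynomial in this space, implies that of all the others. So $\dim Q\le cH_X(k)\le c\delta\, b(k)$. This contradicts $b(k-\kappa')/b(k)>1-m\kappa'/k=c/(c+1)$.
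\end{proof}

\subsection{Multiplier ideals}
Consider formal products $\fd=\prod_i\fa_i^{c_i}$ of nonzero ideals of $\C[\xx]$, with rational $c_i\ge0$. We say that $\fd$ has \emph{degree at most} $\sum c_ik_i$ if each $\fa_i$ is generated in degree at most $k_i$. For a prime divisor $E$ over $\C^n$ with log discrepancy $A(E)$, put $a(E,\fd)=A(E)-\ord_E\fd$.

We call $\fd$ \emph{singular} at $x$ if $a(E,\fd)\le0$ for some $E$ whose centre contains $x$. We call it \emph{critical} at $x$ if moreover $a(E,\fd)\ge0$ for all such $E$. Both conditions can be tested on a log resolution. The singular points form the zero set $N(\fd)$ of the multiplier ideal of $\fd$. We use the following standard facts, where $T$ is an integer and $\fd$ has degree at most $T$.

\begin{itemize}
\item[(M1)] $N(\fd)$ is the zero set of a subspace of $\C[\xx]_T$.
\item[(M2)] If $x$ is an isolated point of $N(\fd)$, some element of $\C[\xx]_T$ equals $1$ at $x$ and $0$ on the rest of $N(\fd)$.
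\item[(M3)] In an algebraic family $(\fd_s,x_s)$ over a smooth curve, if $\fd_s$ is singular at $x_s$ for general $s$, then it is so for all $s$.
\item[(M4)] If $\fd$ is critical at $x$, then among the centres through $x$ of divisors with $a(E,\fd)=0$ there is a smallest one, the \emph{minimal centre} at $x$.
\end{itemize}
The first two follow from Nadel vanishing on $\PP^n$ \cite[\S9.4]{La}. For (M3) see \cite[\S9.5.D]{La}, and for (M4) see \cite[\S1]{Ka}.

\subsection{Chow forms}
Let $\EE$ be a Hermitian space, and let $X\subseteq\PP(\EE)$ be a variety of pure dimension $r$. Its Chow form $R$ is a polynomial in $r+1$ linear forms $\xi_i\in\EE^*$. Put $(gR)(\xi)=R(\xi\circ g)$ for $g\in GL(\EE)$. We normalize $dd^c$ and the Fubini--Study form $\omega=dd^c\log|x|^2$ so that $\int_X\omega^r=\deg X$.

\begin{itemize}
\item[(C1)] (Zhang \cite{Zh}; see also \cite{PS}.) The logarithmic Mahler measure $\mathfrak m(g)$ of $gR$ over the unit spheres is continuous in $g$, differs from $\log\|gR\|$ by a bounded function, and satisfies, for Hermitian $H$,
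$$\frac{d}{ds}\Big|_{s=0}\mathfrak m(e^{sH}g)=(r+1)\int_{gX}\frac{\langle Hx,x\rangle}{|x|^2}\,\omega^r .$$
\item[(C2)] (Mumford \cite[Prop.~2.11]{Mu}.) Let $g(t)$ act diagonally on the coordinates with integer weights, and let $e=\ord_t(g(t)R)$. The least total weight of a monomial basis of the degree $k$ part of the coordinate ring of $X$ is $e\,k^{r+1}/(r+1)!+O(k^r)$.
\item[(C3)] (Kempf \cite[\S4]{Ke}.) Let a connected reductive group act linearly over a field $F\subseteq\C$. If the orbit closure of an $F$-rational vector $v$ meets an invariant $F$-subspace, then some one-parameter subgroup $g(t)$ defined over $F$ has $\lim_{t\to0}g(t)v$ in that subspace.
\end{itemize}

\section{Basic principles for the degree bounds}\label{principles}

\subsection{The main result}
Throughout, $I\subseteq\R[\xx]$ is generated in degree at most $d$, with $d\ge1$, and $f=p/q$ is a real rational function with $\deg p,\deg q\le d$.

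\begin{definition}
A finite set $S\subseteq V_\R(I)$ is a \emph{sample set} for $(I,f)$ if there are pairwise disjoint compact sets $B_a\subseteq V_\R(I)\setminus Z(q)$, with $a\in B_a$ for $a\in S$, such that $f(a)<f(x)$ for every $x$ in the boundary of $B_a$ relative to $V_\R(I)$.
\end{definition}

Any finite set of strict local minimizers of $f$ on $V_\R(I)$ is a sample set. Their values may differ, and no nondegeneracy is required. In general the points of a sample set need not satisfy any optimality condition. Put
$$K(n)=(n+1)^{100+46\log_2(n+1)}.$$

\begin{theorem}\label{main}\
\begin{itemize}
\item[(i)] Every sample set $S$ for $(I,f)$ satisfies $\iota(S)\le K(n)\,d$.
\item[(ii)] Every irreducible component of the Zariski closure of $V_\R(I)$ is generically defined in degree at most $K(n)\,d$.
\end{itemize}
\end{theorem}

\subsection{Two estimates on the density}
After adding a variable, and including it among the generators of $I$, we may assume that $n\ge2$ and $I\neq0$. We do so until the end of Section \ref{seccount}. Let $F\subseteq\R$ be a field containing the coefficients of the generators, and let $G=\mathrm{Aut}(\C/F)$. To treat both parts of the theorem together, we fix a nonempty finite set $S$ of one of two kinds:
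\begin{itemize}
\item[(a)] $F=\R$ and $S$ is a sample set for $(I,f)$;
\item[(b)] $S$ is the $G$-orbit of an isolated point of $V_\R(I)$.
\end{itemize}
In both cases $S$ is a $G$-stable subset of $V_\C(I)$. Define its \emph{density} by
$$\rho(T)=\max_{\emptyset\ne S'\subseteq S}\frac{|S'|}{H_{S'}(T)} .$$
Thus $\iota(S)\le T$ if and only if $\rho(T)=1$.

\begin{proposition}\label{dense}
Let $T\ge4nd$ and $\rho=\rho(T)>1$. There are integers $0\le r\le w$ with $1\le w<n$, and a variety $V\subseteq V_\C(I)$ of pure dimension $r$ defined over $F$, such that:
\begin{itemize}
\item[(i)] $\rho(T')\ge\rho\,\big(T/(n^4T')\big)^w$ for every integer $T'\ge1$;
\item[(ii)] $|S\cap V|\ge\rho\,n^{-3w}\,T^r\deg V$;
\item[(iii)] each component of $V$ is generically defined in degree $3n^3T$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{count}
Let $T\ge4nd$. Let $V\subseteq V_\C(I)$ be defined over $F$, of pure dimension $r\ge1$, and satisfy (iii) above. Put $m=T^r\deg V$. For every integer $\mu\ge1$ there is a subspace $U\subseteq\C[\xx]_T$ with
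$$\codim U\le n^{6r}m/\mu,\qquad |(S\cap V)\setminus Z(U)|\le n^{28r}\mu\, m .$$
\end{proposition}

Only the second proposition uses the real structure.

\subsection{Proof of Theorem \ref{main}}
Let $T\ge4nd$ with $\rho=\rho(T)>1$, and take $r,w,V$ from Proposition \ref{dense}. We claim that
\begin{equation}\label{upper}
\rho\le n^{42w}.
\end{equation}
If $r=0$ this follows from (ii), since $|S\cap V|\le\deg V$. Otherwise apply Proposition \ref{count} with $\mu=2n^{9w}$. The set $S_0=S\cap Z(U)$ has $H_{S_0}(T)\le\codim U$, so $|S_0|\le\frac12\rho\,n^{-3w}m$. By (ii), at least $\frac12\rho\,n^{-3w}m$ points of $S\cap V$ lie outside $Z(U)$. Hence $\frac12\rho\,n^{-3w}\le2n^{37w}$, which gives (\ref{upper}).

Put $T_j=4nd\,n^{46j}$ and $J=\lceil\log_2n\rceil+1$. If $j\ge1$ and $\rho(T_j)>1$, then (i) and (\ref{upper}) give
$$\rho(T_{j-1})\ge\rho(T_j)\,n^{42w}\ge\max\big(\rho(T_j)^2,\,n^{42}\big).$$
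So $\rho(T_J)>1$ would imply $\rho(T_0)\ge n^{42\cdot2^{J-1}}\ge n^{42n}$, contradicting (\ref{upper}). In both cases (a) and (b) we conclude that
\begin{equation}\label{final}
\iota(S)\le T_J\le n^{95+46\log_2n}\,d .
\end{equation}
This proves part (i).

For part (ii), let $X$ be a component, which we may assume has positive dimension. Its real points are Zariski dense. So it has a smooth real point on no other component, and near this point $V_\R(I)$ is a manifold of dimension $\dim X$. Let $F_0\subseteq\R$ be a finitely generated field over which $X$ and the generators of $I$ are defined. Choose a real affine subspace $\Lambda$ of codimension $\dim X$ that meets this manifold transversally, and whose equations have coefficients algebraically independent over $F_0$. Let $F$ be generated over $F_0$ by these coefficients.

Then $X\cap\Lambda$ is a transversal intersection of $\deg X$ points. They form one $G$-orbit, because the incidence variety of the pairs $(x,\Lambda)$ with $x\in X\cap\Lambda$ is irreducible. One of them is an isolated real zero of the ideal generated by $I$ and the equations of $\Lambda$. Now apply (\ref{final}) in case (b), followed by Lemma \ref{slice}. The definition of $K(n)$ allows for the factor in that lemma and for the added variable. \qed

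\section{Proof of Proposition \ref{dense}}\label{secdense}

The function $S'\mapsto H_{S'}(T)$ is submodular, so a union of subsets attaining $\rho$ attains $\rho$. The largest such subset is $G$-stable, and in this section we replace $S$ by it. Then, for every $S_1\subseteq S$,
\begin{equation}\label{contract}
H_S(T)-H_{S\setminus S_1}(T)\le|S_1|/\rho .
\end{equation}
This lets us make a product $\fd$ singular on all of $S_1$ while paying for only a fraction $1/\rho$ of its points.

\subsection{Cutting down the centre}
Call $(\fd,W,S_1)$ a \emph{stage} if:
\begin{itemize}
\item $\fd$ is singular on $S$, and the set $S_1$ of points of $S$ where it is critical is nonempty;
\item $W\subseteq V_\C(I)$ is the minimal centre at every point of $S_1$, and $N(\fd)=W$ near $S_1$.
\end{itemize}

\begin{lemma}\label{tie}
Suppose $\fd$ satisfies the first condition, and its minimal centres $W_a$ $(a\in S_1)$ lie in $V_\C(I)$. With an arbitrarily small increase of degree one obtains a stage whose variety is one of the $W_a$.
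\end{lemma}

\begin{proof}
Choose $W=W_{a_0}$ of largest dimension, and let $Z$ be the union of the $W_a$ different from $W$. Then $a_0\notin Z$, since $a_0\in W_a$ implies $W\subseteq W_a$. Multiply $\fd$ by a small positive power of $I(Z)$. The critical set in $S$ becomes $S_1\setminus Z$, and all its points have minimal centre $W$.

Next pass to $\fd^{1-\eta}I(W)^c$. Here $\eta>0$ is small, and $c=O(\eta)$ is chosen so that the product is critical at a general point of $W$. Consider the divisors of a log resolution whose centres meet $S_1\setminus Z$. If $a(E,\fd)>0$, this number stays positive. If $a(E,\fd)=0$, the centre contains $W$, and the number becomes positive unless the centre equals $W$. At the other points of $S$, a negative value of $a(E,\fd)$ stays negative. So we have a stage.
\end{proof}

Put $t=T/(2n)$.

\begin{lemma}\label{cut}
Let $(\fd,W,S_1)$ be a stage of degree at most $T-t$, with $w=\dim W\ge1$ and
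$$|S_1|<\rho\,(t/w)^w\deg W .$$
Then there is a stage whose variety is strictly contained in $W$, and whose degree is larger by at most $t$ plus an arbitrarily small amount.
\end{lemma}

\begin{proof}
By (\ref{contract}) there is $P\subseteq S_1$ with $|P|\le|S_1|/\rho$ such that every element of $\C[\xx]_T$ vanishing on $P\cup(S\setminus S_1)$ vanishes on $S$. We have $|P|w^w<t^w\deg W$. Fix a large integer $\ell$, with $\ell t$ an integer, such that $I(W)$ is generated in degree at most $\ell t$ and
\begin{equation}\label{jets}
H_W(\ell t)>|P|\binom{\ell w+w}{w}.
\end{equation}
Put $N=\ell w+1$. On a log resolution, fix a divisor $E$ with centre $W$ and $a(E,\fd)=0$. Fix a rational $\eta>0$ with $\eta\,\ell NA(E)\le1$, so small that $\fd^{1-\eta}$ is singular and not critical at each point of $S\setminus S_1$.

Let $y$ be a general point of $W$, let $g$ be a polynomial whose restriction to $W$ vanishes to order $N$ at $y$, and put $\fb=(g)+I(W)$. We claim that $\fd^{1-\eta}\fb^{1/\ell}$ is singular at $y$. At a general point of $E$ over $y$, an equation of $E$ and $w$ local coordinates of $W$ at $y$ form part of a coordinate system. Give them the weights $N,1,\ldots,1$. The resulting divisorial valuation has centre $y$ and log discrepancy $NA(E)+w$. Its value is at least $NA(E)$ on $\fd$ and at least $N$ on $\fb$. The claim follows, because
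$$(1-\eta)NA(E)+N/\ell\ge NA(E)+w .$$

Choose a smooth pointed curve $(C,0)$ and maps $y_a\colon C\to W$ $(a\in P)$ such that $y_a(0)=a$, and $y_a(s)$ is general in the above sense for general $s$. Fix a complement of $I(W)$ in $\C[\xx]_{\ell t}$. By (\ref{jets}) and linear algebra over $\C(C)$, there is a nonzero family $g_s$ in this complement vanishing to order $N$ on $W$ at every $y_a(s)$, for general $s$. Rescale it to be regular and nonzero at $s=0$, and put $\fb=(g_0)+I(W)$. Then $Z(\fb)\subsetneq W$.

By (M3), $\fd^{1-\eta}\fb^{1/\ell}$ is singular on $P$. It is also singular on $S\setminus S_1$, and its degree is at most $T$. By (M1) and the choice of $P$, it is singular on $S$. Let $c\le1/\ell$ be least such that $\fd^{1-\eta}\fb^c$ is singular on $S$. As $\fd^{1-\eta}$ is not singular at any point of $S_1$, we have $c>0$. The new critical set in $S$ is a nonempty subset of $S_1$, and its minimal centres lie in $Z(\fb)$. Now apply Lemma \ref{tie}.
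\end{proof}

Start from $I^c$, with $c$ least such that it is singular on $S$; then $c\le n$. Apply Lemma \ref{tie}, and then Lemma \ref{cut} as long as possible. There are at most $n-1$ cuts, and $nd+1+(n-1)t\le T$, so the condition on the degree holds whenever it is needed. Let $(\fd,W,S_1)$ be the last stage, and let $w=\dim W<n$.

If $W$ were a point $a$, then (M2) would give $H_S(T)-H_{S\setminus\{a\}}(T)=1$, contrary to (\ref{contract}). So $w\ge1$, and the inequality in Lemma \ref{cut} fails. Therefore
\begin{equation}\label{many}
|S_1|\ge\rho\,\big(T/(2n^2)\big)^w\deg W .
\end{equation}
Since $H_{S_1}(T')\le(2T')^w\deg W$ by (\ref{chardin}), this proves (i).

\subsection{A variety defined over $F$}
Let $B$ be the zero set of $I(S)\cap\C[\xx]_T$. It is defined over $F$ and lies in $V_\C(I)$. By (M1) it lies in $N(\fd)$, so the components $Z$ of $B$ that meet $S_1$ are components of $W\cap B$. B\'ezout's inequality gives
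\begin{equation}\label{bez}
\sum_{Z\cap S_1\neq\emptyset}T^{\dim Z}\deg Z\le T^w\deg W .
\end{equation}
Let $V_Z$ be the union of the $G$-conjugates of $Z$, and let $e_Z(a)$ be the number of these conjugates through $a$. By symmetry,
$$\sum_{a\in S\cap Z}\frac1{e_Z(a)}=|S\cap V_Z|\,\frac{\deg Z}{\deg V_Z}.$$
Summed over the components in (\ref{bez}), the left sides give at least $|S_1|$. So for one of them, $V=V_Z$ and $r=\dim Z$ satisfy
$$\frac{|S\cap V|}{T^r\deg V}\ge\frac{|S_1|}{T^w\deg W}\ge\rho\,n^{-3w},$$
by (\ref{many}). This is (ii).

Finally, the points of a general linear section of a component of $V$ are isolated zeros of an ideal $\fa$ generated in degree at most $T$. As $N(\fa^n)=Z(\fa)$, their interpolation degree is at most $nT$ by (M2). Lemma \ref{slice} gives (iii). \qed

\section{Proof of Proposition \ref{count}}\label{seccount}

\subsection{An embedding with evenly spread volume}
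For a subspace $U\subseteq\C[\xx]_T$, let $V_U$ be the union of the components of $V$ not contained in $Z(U)$. Put $E=(U\otimes\C[\xx]_3)^*$, and define the polynomial map
$$\alpha\colon\C^n\to E,\qquad \alpha(z)(u\otimes h)=u(z)h(z).$$
Cubics realize all first-order jets at two points. Hence, for distinct $z,z'\notin Z(U)$,
\begin{equation}\label{sep}
\alpha(z)\wedge\alpha(z')\ne0,\qquad\text{and } (v,v')\mapsto d\alpha_z(v)-d\alpha_{z'}(v') \text{ is injective.}
\end{equation}
At a smooth point $z$ of $V_U\setminus Z(U)$, let $\beta(z)\in\bigwedge^rE$ represent the plane $d\alpha_z(T_zV_U)$. Let $\gamma(z)$ be the vector of all monomials of degree at most $2T$ in $z$. Define
$$\Gamma_U(z)=[\alpha(z)\otimes\beta(z)\otimes\gamma(z)] .$$
This map is injective. Let $X_U$ be the closure of its image, and put $\vol U=\deg X_U$, with $\vol U=0$ if $V_U$ is empty.

On each component of $V$, the Pl\"ucker coordinates of the tangent space are Jacobian minors of degree at most $3n^4T$. So $\Gamma_U$ is given there by polynomials of degree at most $(r+1)(T+3)+3n^4T+2T\le n^6T$. Hence
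\begin{equation}\label{volume}
\vol U\le n^{6r}m .
\end{equation}

Among the subspaces defined over $F$, fix one, $U$, that minimizes $\vol U+\mu\codim U$. Comparison with $\C[\xx]_T$ gives the required bound on $\codim U$. Moreover
\begin{equation}\label{stable}
\vol U-\vol U'\le\mu\dim(U/U')\quad\text{for all $U'\subseteq U$ defined over $F$.}
\end{equation}
If $V_U$ is empty we are done. Otherwise replace $V$ by $V_U$, which does not change $V\setminus Z(U)$, and write $X=X_U$.

Given a Hermitian metric on $U^*$, use fixed metrics on the other factors. For $x\in X$, let $Q(x)$ be the sum of the orthogonal projectors of $E$ onto the line $\alpha$ and onto the plane $\beta$. Put $\MM=\int_XQ\,\omega^r$.

\begin{lemma}\label{balance}
For a suitable metric on $U^*$ we have $\tr(\MM^2)\le4n^5\mu\vol U$.
\end{lemma}

\begin{proof}
Let $R$ be the Chow form of $X$, and put $N=(r+1)^2\mu$. We first show that $\|gR\|/|\det g|^N$ is bounded away from zero for $g\in GL(U^*)$ with operator norm $\|g\|\le1$.

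If not, apply (C3) to the vector $(\mathrm{id},R\otimes\det^{-N})$ and the subspace $\mathrm{End}(U^*)\oplus0$. We get an $F$-basis $(u_i)$ of $U$ and integer weights $b_i\ge0$ for which $e=\ord_t(g(t)R)>N\sum b_i$. Let $U_j$ be spanned by the $u_i$ with $b_i\le j$. The coordinates of $\Gamma_{U_j}$ are among those of $\Gamma_U$, and have weight at most $(r+1)j$. So the monomials of degree $k$ and weight at most $(r+1)jk$ span a space of dimension at least $\vol U_j\,k^r/r!-O(k^{r-1})$ on $X$. The least weight of a monomial basis is the sum, over $i\ge0$, of the codimension of the span of the monomials of weight at most $i$. Thus (C2) and (\ref{stable}) give the contradiction
$$e\le(r+1)^2\sum_{j\ge0}(\vol U-\vol U_j)\le N\sum_{j\ge0}\dim(U/U_j)=N\sum_ib_i .$$

It follows that $\mathfrak m(g)-(N+1)\log|\det g|$ attains a minimum on $\{\|g\|\le1\}$. Use the minimizer $g$ to change the metric. For $H\succeq0$ and $s\ge0$ the element $e^{-sH}g$ is a competitor, so (C1) gives
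$$(r+1)\tr\big((H\otimes1)\MM\big)\le(N+1)\tr H .$$
Regard $\MM\succeq0$ as a block matrix with $\dim\C[\xx]_3\le2n^3$ diagonal blocks. Each of these has norm at most $(N+1)/(r+1)$, so $\|\MM\|\le2n^3(N+1)/(r+1)$. The lemma follows, since $\tr\MM=(r+1)\vol U$ and $N+1\le2n^2\mu$.
\end{proof}

\subsection{Counting divisors near the diagonal}
On $X\times X$ let $\LL=\mathcal O(1,1)$, with curvature form $\Omega=\omega+\omega'$; primes refer to the second factor. The components of
$$\sigma=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')\otimes\gamma\otimes\gamma'$$
are bilinear forms in the coordinates of the two factors. By (\ref{sep}), $\sigma$ does not vanish identically on any component of $X\times X$.

\begin{lemma}\label{tube}
Let $\fj$ be an ideal sheaf on $X\times X$ generated by the components of $\sigma$ and of a further vector $\tilde\sigma$ of bilinear forms. Let $\Theta$ be the normalized blow-up of $\fj$. Then the divisor $D$ defined by $\fj$ on $\Theta$ has at most $n^{28r}\mu m$ irreducible components.
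\end{lemma}

\begin{proof}
Use the metric of Lemma \ref{balance}. The function $|\sigma|^2$ is the product of the squared sines of the angle between $\alpha,\alpha'$ and of the principal angles between $\beta,\beta'$. Therefore $0\le1-|\sigma|^2\le\tr(QQ')$. For the set $\Sigma=\{|\sigma|^2<1/e\}$ this gives
\begin{equation}\label{small}
\int_\Sigma\Omega^{2r}\le2\int_{X\times X}\tr(QQ')\,\Omega^{2r}=2\binom{2r}r\tr(\MM^2).
\end{equation}

Both $|\sigma|^2$ and $|\tilde\sigma|^2$ are smooth functions on the ambient product of projective spaces and Grassmannians. A tangent vector to the factors $\alpha,\beta,\alpha',\beta'$ is a sum of at most $2r+2$ orthogonal tensors, each a product of decomposable multivectors. Wedge products do not increase the norm of such a tensor. By Cauchy--Schwarz,
$$d|\sigma|^2\wedge d^c|\sigma|^2\le(2r+2)\,|\sigma|^2\,\Omega .$$
Put $h=\log(|\sigma|^2+\varepsilon|\tilde\sigma|^2)$. For small $\varepsilon>0$ we get $dh\wedge d^ch\le15(r+1)\Omega$ on $\{h\ge-2\}$. Also $dd^ch\ge-\Omega$ wherever $h$ is finite.

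Choose a smooth function $\chi$ with $\chi'=1$ on $(-\infty,-2]$, $\chi'=0$ on $[-1,\infty)$ and $-2\le\chi''\le0$. Put $C=32(r+1)$. The form $C\Omega+dd^c\chi(h)$ is semipositive, and equals $C\Omega$ outside $\Sigma$. It extends to a smooth form in the class $C\LL-D$ on a resolution of $\Theta$. Hence
$$(C\LL)^{2r}-(C\LL-D)^{2r}\le C^{2r}\int_\Sigma\Omega^{2r}.$$
The left side equals $\sum_{i=0}^{2r-1}D\cdot(C\LL)^i(C\LL-D)^{2r-1-i}$. On $\Theta$, the class $\LL$ is nef and $C\LL-D$ is ample. So all terms are nonnegative, and each component of $D$ contributes at least $1$ to the term $i=0$. By (\ref{small}), Lemma \ref{balance} and (\ref{volume}), the number of components is at most
\[2(64n)^{2r}\cdot4n^5\mu\cdot n^{6r}m\le n^{28r}\mu m .\qedhere\]
\end{proof}

\subsection{A divisor for each real extremum}
Fix $u\in U$, with coefficients in $F$, that vanishes at no point of $(S\cap V)\setminus Z(U)$ and identically on no component of $V$. In case (b) put $f=0$ and $q=1$. Let $M$ be an integer and $\lambda$ a linear form over $F$, both to be chosen. Where $uq\ne0$, define
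$$\theta=\frac{du}u+d(\lambda-Mf),\qquad\varphi=\log|u|+\re(\lambda-Mf),$$
so that $d\varphi=\re\theta$. We require that $\theta$ does not vanish identically on any component of $V$. This excludes only finitely many proper affine subspaces of forms $\lambda$.

Put $O=V\setminus Z(uq)$. The part of $X$ over $O$ is the Nash blow-up of $O$: its points are pairs consisting of a point and a limit of tangent spaces there. So over $O\times O$ we have a bundle $\TT\subseteq\C^n\oplus\C^n$ of rank $2r$, the sum of the two limit tangent spaces. On it consider
$$\Delta(v,v')=d\alpha_z(v)-d\alpha_{z'}(v'),\qquad\vartheta(v,v')=\theta_z(v)+\theta_{z'}(v').$$
Let $\sigma_1$ be the vector of maximal minors of $\Delta$, and $\sigma_2$ the vector of those maximal minors of $(\vartheta,\Delta)$ that use the row $\vartheta$. Let $\fj_1,\fj_2$ be the ideals they generate. Let $\fj_0$ be the ideal generated by $z-z'$; over $O\times O$ it is also generated by $\alpha\wedge\alpha'$.

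The identity $u\,dx_i=d(ux_i)-x_i\,du$ shows that $uq^2\theta=\zeta_z\circ d\alpha_z$, where $\zeta_z\in E^*$ has polynomial coefficients of degree at most $2T$ in $z$. Also $\deg(uq^2)\le2T$. Such polynomials are linear forms in $\gamma$. Hence the components of
$$\tilde\sigma=(uq^2)(z)\,(uq^2)(z')\,(\alpha\wedge\alpha')\otimes\sigma_2$$
are bilinear forms. We apply Lemma \ref{tube} with this $\tilde\sigma$. Over $O\times O$ we have $\fj=\fj_0(\fj_1+\fj_2)$. Let $\Theta_O$ be the part of $\Theta$ over $O\times O$. It is proper over $O\times O$, and both factors of $\fj$ are invertible on it.

Call a prime divisor of $\Theta_O$ \emph{vertical} if $z=z'$ on it and $\theta$ pulls back to zero on it. A vertical divisor is a component of $D$. The functions $ue^{\lambda-Mf}$ and $\varphi$ are constant on it.

\begin{lemma}\label{vertical}
If $b$ is a strict local maximizer of $\varphi$ on $O\cap\R^n$, then a vertical divisor meets the fibre over $(b,b)$.
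\end{lemma}

\begin{proof}
We first show that $\fj_1\subseteq\fj_0(\fj_1+\fj_2)$ outside the vertical divisors. Since $\Theta_O$ is normal, it suffices to check this at a general point of each prime divisor $Y$ that is not vertical. This is clear if $\fj_0$ is the unit ideal there. Otherwise $z=z'$ on $Y$, and there is a local holomorphic vector field $\xi$ tangent to $Y$ with $\vartheta(\xi)=1$; we identify $\xi$ with its image in $\TT$. The components of $\alpha(z)-\alpha(z')$ lie in $\fj_0$, which is locally a power of the ideal of $Y$. So their derivatives $\Delta(\xi)$ also lie in $\fj_0$. Complete $\xi$ to a frame of $\TT$ by a frame of $\ker\vartheta$. Expanding the minors of $\Delta$ along the column $\xi$ gives $\fj_1\subseteq\fj_0\fj_2$.

Suppose no vertical divisor meets the fibre over $(b,b)$. By properness, there is then a constant $C$ such that, for $z,z'$ near $b$,
\begin{equation}\label{verdier}
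|\sigma_1|\le C\,|z-z'|\,|\sigma_2| .
\end{equation}

Identify $E$ with $\C^N$ by a real basis. Choose a small closed ball $B\subseteq\C^n$ about $b$, on which $uq\ne0$, such that $b$ is the only maximizer of $\varphi$ on $V\cap B\cap\R^n$. Since $z_i=(ux_i)(z)/u(z)$, we have $|\im z|=O(|\im\alpha(z)|)$ on $B$. For $s>0$ and $y\in\R^N$ with $|y|\le s$, let $z$ minimize
$$\tfrac12|\im\alpha(z)-y|^2-s\varphi(z)$$
on $V\cap B$, and put $\nu=\im\alpha(z)-y$. Comparison with $b$ gives
$$|\nu|^2\le s^2+2s\big(\varphi(z)-\varphi(b)\big).$$
As $s\to0$, every limit point of $z$ is therefore real and has $\varphi\ge\varphi(b)$. So $z\to b$, and then $|\nu|^2=o(s)$.

For small $s$, the point $z$ is interior to $B$. The tangent cone of $V$ at $z$ is stable under complex scalars, so the first-order condition says that
\begin{equation}\label{first}
i\,\nu\cdot d\alpha_z+s\,\theta_z=0
\end{equation}
on the span of this cone. That span has dimension at least $r$.

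We claim that, for fixed $s$ and general $y$, the point $z$ is smooth and not real. If $z$ is not real, then by (\ref{sep}) with $z'=\bar z$, condition (\ref{first}) imposes at least $2r$ independent real affine conditions on $\nu$. The singular points have real dimension at most $2r-2$, so they account for a semialgebraic set of $y$ of dimension less than $N$. If $z$ is real, then the span is defined over $\R$, and both terms of (\ref{first}) vanish on it. This imposes at least $r$ conditions on $\nu$. It also confines $z$ to the real points of a subvariety of dimension less than $r$, by the requirement on $\theta$. These points again account for a set of $y$ of dimension less than $N$. This proves the claim.

Choose such a $y$ for each $s$, and take $z'=\bar z$. By (\ref{first}) and its conjugate, $s\vartheta=-i\,\nu\cdot\Delta$ on $\TT$. The map $\Delta$ is injective by (\ref{sep}). In a basis of $\TT$ with orthonormal image under $\Delta$, we have $|\sigma_1|=1$ and $|\sigma_2|\le|\nu|/s$. Now (\ref{verdier}) gives
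$$s\le C\,|z-\bar z|\,|\nu|=O\big((|\nu|+s)|\nu|\big)=o(s),$$
a contradiction.
\end{proof}

\subsection{End of the proof}
Put $S'=(S\cap V)\setminus Z(U)$. By Lemma \ref{tube}, it suffices to choose $M$ and $\lambda$ so that there are at least $|S'|$ vertical divisors.

In case (a), let $\psi_a(\lambda)$ be the maximum of $\varphi$ on $V\cap B_a$, for $a\in S'$, with $\varphi=-\infty$ on $Z(u)$. Recall that $u(a)\ne0$, and that $f>f(a)$ on the compact boundary of $B_a$. So for large $M$ and all $|\lambda|\le1$, no maximizer lies on that boundary. The function $\psi_a$ is convex in $\lambda$, hence differentiable almost everywhere. Where it is differentiable, the maximizer $b_a$ is unique and equals $\nabla\psi_a(\lambda)$. The sets $B_a$ are disjoint, so for $a\ne a'$ the Lipschitz function $\psi_a-\psi_{a'}$ has nonzero gradient almost everywhere. Its zero set therefore has measure zero.

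Thus for almost all $\lambda$ in the unit ball, the points $b_a$ are strict local maximizers of $\varphi$ on $O\cap\R^n$, with distinct values. Lemma \ref{vertical} gives a vertical divisor for each. These divisors are distinct, since $\varphi$ is constant on each of them.

In case (b), $S'$ is $G$-stable, so we may assume $S'=S$. Choose a rational $\lambda$ such that $ue^\lambda$ takes distinct values on $S$. One point of $S$ is isolated in $V\cap\R^n$, so Lemma \ref{vertical} applies to it. The whole construction of $\Theta_O$ and $\theta$ is defined over $F$. By conjugation, a vertical divisor meets the fibre over $(a,a)$ for every $a\in S$. These divisors are distinct, since $ue^\lambda$ is constant on each of them. \qed

\section{Links with moment matrices and with cell counts}\label{links}

\subsection{The degree at which moment matrices become flat}
For a linear functional $L$, let $M_s(L)=(L(\xx^{i+j}))_{|i|,|j|\le s}$ be its moment matrix. The extraction of points in \cite{LLR1} rests on the rank condition
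\begin{equation}\label{flat}
\rank M_s(L)=\rank M_{s-1}(L).
\end{equation}

\begin{corollary}
Let $s=\lfloor K(n)d\rfloor+1$.
\begin{itemize}
\item[(i)] Condition (\ref{flat}) holds for every positive measure $L$ supported on a sample set for $(I,f)$.
\item[(ii)] If $V_\R(I)$ is finite and nonempty, then $\sqrt[\R]I$ has a Gr\"obner basis of degree at most $s$ for every graded order. For all large relaxation orders $t$, the stopping criteria of \cite{LLR1} and \cite{LLR2} hold at $(t,s)$.
\end{itemize}
\end{corollary}

\begin{proof}
For a positive measure with support $S$ we have $\rank M_k(L)=H_S(k)$, so (i) follows from Theorem \ref{main}. If $S=V_\R(I)$ is finite, it is a sample set with $B_a=\{a\}$. Its standard monomials for a graded order then have degree less than $s$, which bounds the Gr\"obner basis. For large $t$, the generic functional of \cite{LLR1} has $\ker M_s(L)=\sqrt[\R]I\cap\R[\xx]_s$, so (\ref{flat}) holds. By \cite{LLR2}, it implies the dimension conditions of the prolongation-projection algorithm at the same pair $(t,s)$.
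\end{proof}

\subsection{Points in distinct cells}

\begin{corollary}\label{cells}
Let $g\in\R[\xx]$ have degree at most $d$, and call the connected components of $V_\R(I)\setminus Z(g)$ cells.
\begin{itemize}
\item[(i)] If $S$ consists of points chosen in distinct cells, then $\iota(S)\le4K(n)d$.
\item[(ii)] An irreducible variety $X\subseteq\C^n$ of dimension $k$ meets at most
$$(4K(n)d+1)^k\deg X$$
cells.
\end{itemize}
\end{corollary}

\begin{proof}
Take $f=-g^2/(1+|\xx|^2)^{d+1}$, whose numerator and denominator have degree at most $4d$. Choose $\varepsilon>0$ with $f<-\varepsilon$ on $S$. Let $B_a$ be the connected component of the compact set $V_\R(I)\cap\{f\le-\varepsilon\}$ that contains $a$. These sets lie in distinct cells, and $f=-\varepsilon$ on their boundaries. So $S$ is a sample set, and (i) follows. For (ii), choose one point of $X$ in each cell that it meets, and apply (i) and (\ref{chardin}).
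\end{proof}

For $I=0$, part (ii) is Walsh's theorem \cite[Theorem 1.5]{Wa}, with its constant replaced by $n^{O(k\log n)}$.

\section{Examples}\label{examples}

\begin{example}\rm
Let $I$ be generated by the polynomials $\prod_{j=1}^d(x_i-j)$, for $i=1,\ldots,n$. Then $S=V_\R(I)$ is a grid, and $\iota(S)=n(d-1)$. So Theorem \ref{main}(i) is sharp in $d$, and $K(n)$ cannot be replaced by a number less than $n$.
\end{example}

\begin{example}\rm
One might try to prove the theorem by deforming to a system with isolated complex solutions and passing to the limit. Interpolation bounds do not survive such limits. Consider the equations
$$x_0=\varepsilon y,\qquad\varepsilon x_{i+1}=x_i^2-2\varepsilon^2\quad(0\le i<k),\qquad x_k=0 .$$
For real $\varepsilon\ne0$ they have $2^k$ solutions, all real, with interpolation degree at most $2(k+2)$. The values of $y$ are the roots of the $k$-th iterate of $y^2-2$. As $\varepsilon\to0$, the solutions converge to $2^k$ distinct points on a line, whose interpolation degree is $2^k-1$.
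\end{example}

\section{Conclusion}
Local minimizers, points in distinct cells and irreducible components of a real variety can all be described in a degree that is linear in $d$ and quasi-polynomial in $n$, whatever the dimension and the singularities of the complex variety.

Two questions remain open here. First, we do not know whether $K(n)$ can be taken polynomial; our numerical constants are not optimized and are far too large for computation. Second, we have bounded the degree $s$ at which the stopping criteria of \cite{LLR1,LLR2} hold, but not the relaxation order $t$ needed to reach them. A quasi-polynomial bound on $t$ would require sums of squares certificates of that degree, which the present argument does not provide.

\end{document}
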